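\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof:}\hspace{1mm}}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}

\title{Ordered Ramsey numbers of sparse multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every ordered $k$-uniform hypergraph on $n$ vertices with bounded maximum degree and bounded interval chromatic number has ordered Ramsey number $2^{O(n)}$, for any fixed number of colors. This answers a question of Balko and Vizer, who asked for a bound of the form $2^{O(n^{2-\epsilon})}$ for triples and two colors. Our bound also improves on their theorem for the tripartite case. The proof reduces the problem to the Ramsey number of a complete multipartite hypergraph whose size does not depend on $n$. The same reduction shows that an unordered $d$-partite $k$-uniform hypergraph in which each vertex has at most $D$ neighbors has Ramsey number at most $2^{O(D^{k-1})}n$. Here the power of $D$ is best possible for every fixed $d$.
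\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph $H$, the {\it Ramsey number} $r(H;\ell)$ is the least $N$ for which a monochromatic copy of $H$ appears whenever the $k$-subsets of $[N]=\{1,\ldots,N\}$ are colored with $\ell$ colors. Sparse hypergraphs have small Ramsey numbers. Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST} showed that for graphs of bounded degree these numbers are linear in the number of vertices, and the same is now known in every uniformity \cite{CFS09,CFKO,NORS}.

The picture changes once the order of the vertices is prescribed. An {\it ordered hypergraph} is a hypergraph with a linear order on its vertex set. Its {\it ordered Ramsey number} $r_<(H;\ell)$ is defined like $r(H;\ell)$, except that the copy of $H$ in $[N]$ has to respect this order. These numbers go back to the work of Erd\H{o}s and Szekeres \cite{ES}. Balko, Cibulka, Kr\'al, and Kyn\v{c}l \cite{BCKK} and Conlon, Fox, Lee, and Sudakov \cite{CFLS} discovered that they can be superpolynomial even for matchings. They also identified a parameter which keeps them under control. The {\it interval chromatic number} of $H$ is the least number of intervals into which its vertex set can be split so that no edge has two vertices in one interval. Ordered graphs of bounded degree and bounded interval chromatic number have polynomial ordered Ramsey numbers. For recent results with more than two colors, see \cite{BG,Li}.

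Far less is known for hypergraphs. Write $K_d^k(t)$ for the $k$-uniform hypergraph with $d$ parts of size $t$ in which a $k$-set is an edge if it meets each part at most once. We order it so that the parts are intervals. Conlon, Fox, and Sudakov \cite{CFS11} proved that $r(K_d^3(t);\ell)\le 2^{O(t^2)}$ for fixed $d$ and $\ell$. It follows that every ordered $3$-uniform hypergraph with $n$ vertices and bounded interval chromatic number has ordered Ramsey number $2^{O(n^2)}$. This estimate makes no use of sparseness. Balko and Vizer \cite{BV} showed that if $H$ has maximum degree $\Delta$ and interval chromatic number $3$, then
$$r_<(H;2)\le 2^{O(n^{2-\epsilon})}$$
for some $\epsilon=\epsilon(\Delta)>0$, which tends to $0$ as $\Delta$ grows. They asked whether the exponent is subquadratic for every fixed maximum degree and every fixed interval chromatic number. We show that it is in fact at most linear, whatever the uniformity and the number of colors.

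\begin{theorem}\label{main}
For all $d\ge k\ge 2$ and $\ell\ge2$ there is $c=c(k,d,\ell)$ such that every ordered $k$-uniform hypergraph $H$ with $n$ vertices, maximum degree $\Delta\ge1$, and interval chromatic number at most $d$ satisfies
$$r_<(H;\ell)\le 2^{c\Delta^{k-1}n}.$$
\end{theorem}

The assumption on the interval chromatic number cannot be removed, as we explain in the concluding remarks. On the other hand, we do not know whether exponential growth in $n$ really occurs for some $k\ge3$.

Theorem \ref{main} comes from a comparison between $H$ and a complete multipartite hypergraph whose size is independent of $n$. Call two vertices {\it neighbors} if some edge contains both of them.

\begin{theorem}\label{reduction}
Let $d\ge k\ge2$, $\ell\ge2$, and $D\ge1$. If $H$ is an ordered $k$-uniform hypergraph with $n$ vertices and interval chromatic number at most $d$ in which each vertex has at most $D$ neighbors, then
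$$r_<(H;\ell)\le r_<\big(K_d^k(4D);\ell\big)^{300dn}.$$
\end{theorem}

We may always take $D=(k-1)\Delta$. For fixed $\Delta$, the bound $2^{O(n)}$ therefore follows from Theorem \ref{reduction} and Ramsey's theorem. To obtain the dependence on $\Delta$ in Theorem \ref{main}, we use the estimate
\begin{equation}\label{complete}
r_<(K_d^k(t);\ell)\le r(K_d^k(dt);\ell)\le 2^{c_0t^{k-1}},
\end{equation}
where $c_0=c_0(k,d,\ell)$. For the first inequality, read the vertices of an unordered copy of $K_d^k(dt)$ from left to right until $t$ vertices of one part have been seen. Keep these $t$ vertices, discard the rest of their part and everything else read so far, and repeat. The second inequality is, for $k=3$, the theorem of \cite{CFS11} quoted above. For general $k$ it follows from a recent theorem of Mubayi \cite{Mu}. This says that for every $k$-uniform hypergraph $F$ on $h$ vertices and every $a>0$ there is $b>0$ such that, for large $N$, any $k$-uniform hypergraph with $N$ vertices and at least $aN^h$ copies of $F$ contains a blow-up of $F$ with parts of size at least $b(\log N)^{1/(k-1)}$. One takes $F$ to be complete on $d$ vertices and notes that, by Ramsey's theorem and averaging, some color contains $\Omega(N^d)$ copies of $F$.

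Our method also gives something new when there is no order to preserve. Say that $H$ is {\it $d$-partite} if it is a subhypergraph of some $K_d^k(t)$. For such hypergraphs, Conlon, Fox, and Sudakov \cite{CFS09} proved a linear bound on the Ramsey number whose constant is exponential in a power of the maximum degree. This power grows linearly with $d$. We show that it need not depend on $d$.

\begin{theorem}\label{unordered}
For all $d\ge k\ge2$ and $\ell\ge2$ there is $c=c(k,d,\ell)$ such that every $d$-partite $k$-uniform hypergraph $H$ on $n$ vertices in which each vertex has at most $D\ge1$ neighbors satisfies
$$r(H;\ell)\le 2^{cD^{k-1}}n.$$
\end{theorem}

The power $k-1$ cannot be lowered. The hypergraph $K_d^k(t)$ has $n=dt$ and $D=(d-1)t$, while a random coloring shows that its Ramsey number is $2^{\Omega(t^{k-1})}$.

Section \ref{lemmas} contains two lemmas which say that a set of integers is dense at nearly all scales to the right of a typical element. We prove Theorem \ref{reduction} in Section \ref{proofsection} and Theorem \ref{unordered} in Section \ref{unorderedsection}. Logarithms are binary, and the numerical constants are chosen for convenience. We write $\Ent(X)$ for the entropy of a random variable $X$, and refer to \cite{CT} for its basic properties.

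\section{Dense intervals near a typical point}\label{lemmas}

Let $B$ be an interval of $2^L$ integers, which we identify with $\{0,\ldots,2^L-1\}$. The {\it dyadic intervals} are the subintervals obtained from $B$ by repeated halving. Suppose that $v\in B$ has a $0$ in position $i$ of its $L$-digit binary expansion. The integers which have a $1$ in position $i$ and agree with $v$ in all more significant positions form a dyadic interval, which we call a {\it slot} of $v$. The slots of $v$ are pairwise disjoint. We list them from left to right as
$$J_1(v)<J_2(v)<\cdots.$$

The first lemma is a discrete form of the familiar fact that porous sets are small. Its proof is the usual argument for Kraft's inequality.

\begin{lemma}\label{porous}
Let $A\subseteq B$ and let $s$ be a positive integer. At most $2^{L+1-s}$ elements of $A$ have $s$ or more slots $J$ with $|A\cap J|<2^{-s}|J|$.
\end{lemma}
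\begin{proof}
Call a dyadic interval $J$ {\it thin} if $|A\cap J|<2^{-s}|J|$. The maximal thin intervals are disjoint, so together they contain at most $2^{L-s}$ elements of $A$. Let $A'$ consist of the other elements of $A$. We may suppose that $A'$ is nonempty.

Choose a random element of $A'$ in $L$ steps, starting from $B$ and passing each time to one half of the current interval. If both halves meet $A'$, toss a fair coin, and otherwise take the half that meets $A'$. Thin intervals avoid $A'$. So if $v\in A'$ has at least $s$ thin slots, then at least $s$ of the steps leading to $v$ are forced, and $v$ is chosen with probability at least $2^{s-L}$. There can be at most $2^{L-s}$ such elements.
\end{proof}

For $v\in A$, define the {\it defect} $s(A,v)$ to be the least positive integer $s$ such that fewer than $s$ slots $J$ of $v$ satisfy $|A\cap J|<2^{-s}|J|$. This is well defined, because $v$ has at most $L$ slots. For $v\in B\setminus A$, put $s(A,v)=0$. The next lemma bounds the expected defect when both the set and the point are random.

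\begin{lemma}\label{entropy}
Let $X$ be a random element of $B$, let $Z$ be a random variable with finitely many values, and let $A$ be a subset of $B$ determined by $Z$. Then
$$\E\, s(A,X)\le 2\big(L-\Ent(X\mid Z)\big)+8.$$
\end{lemma}
\begin{proof}
By conditioning on $Z$ and averaging, it is enough to treat a fixed set $A$. For each $i\ge0$, at most $2^{L+2-i}$ elements of $B$ have defect $i$. This is trivial for $i\le1$, and for $i\ge2$ it follows from Lemma \ref{porous} with $s=i-1$. Hence
$$\sum_{v\in B}2^{s(A,v)/2}\le 2^{L+2}\sum_{i\ge0}2^{-i/2}\le 2^{L+4}.$$
Let $p(v)$ be the probability that $X=v$. By concavity of the logarithm,
$$\Ent(X)+\frac12\,\E\, s(A,X)=\E\log\frac{2^{s(A,X)/2}}{p(X)}\le\log\sum_{v\in B}2^{s(A,v)/2}\le L+4,$$
which is the required inequality.
\end{proof}

\section{Proof of the main result}\label{proofsection}

We begin by describing the ideas on which the proof is built. In the Erd\H{o}s--Rado argument, one fixes vertices one at a time and keeps track of the vertices still compatible with them. The key step in \cite{CFS11} is to fix whole sets instead, using the K\H{o}v\'ari--S\'os--Tur\'an counting argument. This is what prevents the power of $t$ in their bound from increasing with the number of parts.

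We use the same principle to embed $H$. Each of the $d$ intervals of $H$ is first represented by a set of $t$ {\it roots}, and the roots together form a monochromatic $K_d^k(t)$. We then replace the sets of roots, one after another, by the actual vertices of $H$. When a vertex $w$ is embedded, all $t$ roots of its interval are legitimate images for it. If the roots are sufficiently random, this forces $w$ to have many legitimate images. Here we are using the mechanism of dependent random choice (see \cite{FS}), which was applied to sparse hypergraphs in \cite{CFS09,KR}. The images of the $D$ neighbors of $w$ do reveal some information about the roots. With one root per interval, the resulting loss could grow by a factor of order $D$ in each round. With $t=4D$ roots, it is shared among them and does not accumulate.

It remains to put the images in the correct order. For bipartite graphs, Methuku and Tomon \cite{MT} and Janzer, Janzer, Magnan, and Methuku \cite{JJMM} handle this difficulty by passing to shorter and shorter intervals until the neighborhoods are evenly spread. We instead give each vertex its own scale, placing consecutive vertices of $H$ in consecutive slots of a random root.

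\medskip
\noindent{\bf Proof of Theorem \ref{reduction}:} We may assume that $D\le n$. Put
$$t=4D,\qquad M=r_<(K_d^k(t);\ell),\qquad L=8\lceil 32dn\log M\rceil,\qquad N=M2^L.$$
Then $N\le M^{300dn}$. Suppose that the $k$-subsets of $[N]$ are colored with $\ell$ colors. Split the vertex set of $H$ into intervals $W_1<\cdots<W_d$, possibly empty, each of which meets every edge in at most one vertex.

We first find many possible choices for the roots. Divide $[N]$ into $M$ consecutive blocks of length $2^L$. Every set consisting of one element from each block contains a monochromatic ordered $K_d^k(t)$. We have $\ell<{M\choose k}\le M^d$, since otherwise all $k$-subsets of $[M]$ could be given different colors. So there are at most $M^{d(t+1)}$ possibilities for the color of this copy and the blocks that it occupies. By averaging, there are a color, say red, and blocks
$$B_{1,1}<\cdots<B_{1,t}<B_{2,1}<\cdots<B_{d,t}$$
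such that at least a fraction $M^{-d(t+1)}$ of the tuples $x=(x_{j,a})\in\prod_{j,a}B_{j,a}$ form a red $K_d^k(t)$ with parts $\{x_{j,1},\ldots,x_{j,t}\}$, $1\le j\le d$.

Slots and defects of an integer will always be taken inside its own block. By Hoeffding's inequality, at most a fraction $e^{-L/8}$ of the elements of a block have fewer than $L/4$ slots. As $t\le4n$, we have
$$dt\,e^{-L/8}\le 4dnM^{-32dn}\le\tfrac12M^{-d(t+1)}.$$
Let $\mathcal K$ be the set of those red tuples $x$ in which every entry has at least $L/4$ slots. Then
\begin{equation}\label{many}
|\mathcal K|\ge \tfrac12M^{-d(t+1)}2^{dtL}\ge M^{-2dt}2^{dtL}.
\end{equation}

We now define a random map $\phi$ from the vertex set of $H$ to $[N]$. Choose $x\in\mathcal K$ uniformly at random, and call $x_{j,1},\ldots,x_{j,t}$ the {\it roots} of $W_j$. For each $j$, choose $a_j\in\{1,\ldots,t\}$ and $\tau_j\in\{0,\ldots,L/8-1\}$ uniformly at random. All these choices are independent. Write $v_j=x_{j,a_j}$. If $w$ is the $i$th vertex of $W_j$, let
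$$I_w=J_{\tau_j+i}(v_j).$$
This slot exists because $i\le n\le L/8$. The intervals $I_w$ are disjoint and appear in the same order as the vertices of $H$. We will always have $\phi(w)\in I_w$, so $\phi$ will be injective and order-preserving.

The images are chosen from left to right. Suppose that we have reached $w\in W_j$. Let $C_w$ be the set of all $z\in[N]$ with the following property: for each edge $e$ containing $w$, we obtain a red $k$-set whenever we replace $w$ by $z$, each vertex $u$ of $e$ in an earlier interval by $\phi(u)$, and each vertex of $e$ in a later interval by any root of that interval. Thus $C_w$ is determined by the images of the earlier neighbors of $w$ and by the roots of $W_{j+1},\ldots,W_d$. Put
$$s_w=s(C_w\cap B_{j,a_j},v_j).$$
We say that $w$ is {\it blocked} if $v_j\in C_w$ and $|C_w\cap I_w|<2^{-s_w}|I_w|$. If $v_j\in C_w$ and $w$ is not blocked, choose $\phi(w)$ uniformly from $C_w\cap I_w$. Otherwise, choose it uniformly from $I_w$. In either case, given all previous choices,
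\begin{equation}\label{spread}
\mbox{$\phi(w)$ is uniform on a subset of $I_w$ of size at least $2^{-s_w}|I_w|$.}
\end{equation}
Note that $a_j$ and $\tau_j$ play no role before we reach $W_j$. They are therefore independent of $x$ together with all choices made for $W_1,\ldots,W_{j-1}$.

Let us check that $\phi$ gives a red copy of $H$ if no vertex is blocked. Let $P(j)$ be the statement that every edge of $H$ becomes a red $k$-set when its vertices in $W_1\cup\cdots\cup W_j$ are replaced by their images and its other vertices by arbitrary roots of their intervals. The statement $P(0)$ holds because $x\in\mathcal K$. If $P(j-1)$ holds, then every root of $W_j$ lies in $C_w$ for every $w\in W_j$. Since $w$ is not blocked, it follows that $\phi(w)\in C_w$. An edge has at most one vertex in $W_j$, so this gives $P(j)$. Finally, $P(d)$ says that $\phi$ maps all edges of $H$ to red sets.

The main step is to show that every vertex $w$ satisfies
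\begin{equation}\label{defect}
\E\, s_w\le\sigma,\qquad\mbox{where }\sigma=16d\log M.
\end{equation}
Let $w\in W_j$ and assume, by induction on $j$, that (\ref{defect}) holds in all earlier intervals. Let $U$ be the set of neighbors of $w$ in these intervals, so that $|U|\le D$. Write
$$X=(x_{j,1},\ldots,x_{j,t}),\qquad Y=(\phi(u))_{u\in U},$$
and let $Z$ record the roots of all intervals other than $W_j$, together with $a_h$ and $\tau_h$ for all $h<j$.

The other roots have joint entropy at most $(d-1)tL$, and the $a_h$ and $\tau_h$ are independent of $x$. So (\ref{many}) gives
$$\Ent(X\mid Z)\ge tL-2dt\log M.$$
The interval $I_u$ is determined by $Z$ for each $u\in U$, and hence
$$\Ent(Y\mid Z)\le\sum_{u\in U}\E\log|I_u|.$$
Next, expand $\Ent(Y\mid X,Z)$ by the chain rule, taking the vertices of $U$ from left to right. The term corresponding to $u$ can only decrease if we condition on all choices made before $\phi(u)$. By (\ref{spread}) and the induction hypothesis,
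$$\Ent(Y\mid X,Z)\ge\sum_{u\in U}\E\big(\log|I_u|-s_u\big)\ge\sum_{u\in U}\E\log|I_u|-D\sigma.$$
Combining these three estimates with the subadditivity of entropy, we obtain
\begin{align*}
\sum_{a=1}^t\Ent(x_{j,a}\mid Y,Z)&\ge\Ent(X\mid Y,Z)\\
&=\Ent(X\mid Z)+\Ent(Y\mid X,Z)-\Ent(Y\mid Z)\\
&\ge tL-2dt\log M-D\sigma.
\end{align*}
The set $C_w$ is determined by $(Y,Z)$, and $a_j$ is independent of $(X,Y,Z)$. Applying Lemma \ref{entropy} to each of the $t$ roots of $W_j$ now yields
\begin{align*}
\E\, s_w&=\frac1t\sum_{a=1}^t\E\, s(C_w\cap B_{j,a},x_{j,a})\\
&\le\frac2t\big(2dt\log M+D\sigma\big)+8=4d\log M+\frac\sigma2+8\le\sigma,
\end{align*}
where the last inequality uses $d\log M\ge2$. This proves (\ref{defect}).

To finish, fix $w\in W_j$ and condition on $x$, on $a_j$, and on all choices made for earlier intervals. This determines $v_j$, $C_w$, and $s_w$, while $\tau_j$ remains uniform. If $v_j\notin C_w$, then $w$ is not blocked. Otherwise, by the definition of the defect, $w$ is blocked for fewer than $s_w$ of the $L/8$ values of $\tau_j$. So the probability that some vertex is blocked is at most
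$$\sum_w\frac{8\,\E\, s_w}{L}\le\frac{128dn\log M}{L}\le\frac12.$$
With positive probability, therefore, $\phi$ gives a red ordered copy of $H$. \hfill$\Box$

\section{Unordered hypergraphs}\label{unorderedsection}

When the order is irrelevant, we can dispense with the slots and let each vertex range over its whole candidate set. To get a bound which is linear in $n$, we use the following form of the Lov\'asz local lemma (see \cite{MR}). Suppose that each event in a finite family has probability at most $1/8$ and is mutually independent of all the other events, apart from a collection whose probabilities sum to at most $1/4$. Then, with positive probability, none of the events occurs.

\medskip
\noindent{\bf Proof of Theorem \ref{unordered}:} Let $W_1,\ldots,W_d$ be the parts of $H$, and put $t=4D$ and $M=r_<(K_d^k(t);\ell)$. By (\ref{complete}), there is an integer $Q\le2^{c_1D^{k-1}}$, with $c_1=c_1(k,d,\ell)$, which is at least as large as each of
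$$M,\qquad (D+1)^{2d},\qquad d(d+1)^D2^{D^{k-1}}.$$
In particular, $Q\ge16$. Let $\alpha=Q^{-8d}$ and $N=MQ^{8d+3}n$. It suffices to find a monochromatic copy of $H$ in any $\ell$-coloring of the $k$-subsets of $[N]$. Divide $[N]$ into $M$ equal blocks and average as in the previous proof. For some color, say red, the set $\mathcal K$ of tuples $x=(x_{j,a})\in[N]^{dt}$ which form a red $K_d^k(t)$ has size
$$|\mathcal K|\ge M^{-d(t+1)}(N/M)^{dt}\ge Q^{-3dt}N^{dt}.$$

For $w\in W_j$, let $U_w$ be the set of its neighbors in earlier parts. Given any tuple of roots $x\in[N]^{dt}$ and any $y\in[N]^{U_w}$, define $C_w(x,y)$ just as we defined $C_w$, with the entries of $y$ as the images of the earlier neighbors. Call $y$ {\it dangerous} for $w$ if $C_w(x,y)$ contains all of $x_{j,1},\ldots,x_{j,t}$ but has fewer than $\alpha N$ elements. Let $f_w(x)$ be the fraction of tuples $y$ which are dangerous for $w$.

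Since $C_w(x,y)$ does not depend on $x_{j,1},\ldots,x_{j,t}$, the average of $f_w$ over $[N]^{dt}$ is at most $\alpha^t$. Moreover, the function $f_w$ is determined by the parts containing $w$ and its neighbors, together with the list of those $(k-1)$-sets of neighbors which form an edge with $w$. So there are at most $Q$ different functions $f_w$. By averaging their sum over $\mathcal K$, we can fix $x\in\mathcal K$ such that
$$f_w(x)\le Q^{1+3dt}\alpha^t\qquad\mbox{for all }w.$$

Give each vertex $w$ an independent, uniformly random ordering $\pi_w$ of $[N]$. We define $\phi$ on $W_1,\ldots,W_d$ in turn. If the set $C_w=C_w(x,\phi|_{U_w})$ has at least $\alpha N$ elements, let $\phi(w)$ be its first element under $\pi_w$. If not, let $\phi(w)$ be the first element of $[N]$ under $\pi_w$. Given the previous images, $\phi(w)$ takes each value with probability at most $1/(\alpha N)$. Hence the event $E_w$ that $\phi|_{U_w}$ is dangerous for $w$ has probability at most
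$$\alpha^{-D}f_w(x)\le Q^{1+12dD}\alpha^{3D}=Q^{1-12dD}\le Q^{-3}.$$
For distinct $u$ and $w$, the event $E_{uw}$ that $\phi(u)=\phi(w)$ has probability at most $1/(\alpha N)\le Q^{-3}/n$.

Measure distances in the graph which joins each vertex of $H$ to its neighbors. Each of our events is indexed by one or two vertices and is determined by the orderings of the vertices within distance $d$ of these. It is therefore mutually independent of the events whose indices are all at distance more than $2d$ from its own. A ball of radius $2d$ contains at most $Q$ vertices, and the events involving a given index have total probability at most $2Q^{-3}$. So the remaining events have total probability at most $4Q^{-2}\le1/4$. By the local lemma, there is an outcome in which none of the events occurs.

In this outcome $\phi$ is injective, and we verify the statements $P(j)$ as before. If $P(j-1)$ holds and $w\in W_j$, then $C_w$ contains all the roots of $W_j$. As $E_w$ does not occur, we have $|C_w|\ge\alpha N$, and so $\phi(w)\in C_w$. This gives $P(j)$, and $P(d)$ says that $\phi$ is a red embedding of $H$. \hfill$\Box$

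\section{Concluding remarks}
\begin{itemize}
\item Theorem \ref{main} settles the question of Balko and Vizer, but it does not determine the order of growth. We know of no superpolynomial lower bound when the uniformity, the maximum degree, the interval chromatic number, and the number of colors are all fixed. Our argument cannot give less than $2^{\Theta(n)}$, because it spends a different scale on each vertex of an interval. It would be interesting to decide whether the polynomial bound for graphs extends to triples.

\item Without a bound on the interval chromatic number, the estimate $2^{O(n)}$ fails for triples and four colors. This follows from the stepping-up construction of Erd\H{o}s and Hajnal (see \cite{GRS}). By \cite{BCKK,CFLS}, there are arbitrarily large ordered matchings $G$ on $[m]$ with $r_<(G;2)\ge m^{\Omega(\log m/\log\log m)}$. By placing such a matching next to its mirror image, we may assume that $G$ is symmetric under reflection. Let $H$ have vertex set $[m+1]$ and contain all triples $\{i,i+1,i+2\}$, as well as $\{i,j,j+1\}$ and $\{i,i+1,j+1\}$ for each edge $ij$ of $G$ with $i<j$. Its maximum degree is at most $7$.

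Put $L=r_<(G;2)-1$ and take a $2$-coloring $\chi$ of the pairs from $\{0,\ldots,L-1\}$ with no monochromatic $G$. For distinct $x,y\in\{0,\ldots,2^L-1\}$, let $\delta(x,y)$ be the most significant binary position in which they differ. Color a triple $x<y<z$ by recording which of the distinct numbers $\delta(x,y)$ and $\delta(y,z)$ is larger, together with their color under $\chi$. In a monochromatic copy $v_1<\cdots<v_{m+1}$ of $H$, the sequence $\delta_i=\delta(v_i,v_{i+1})$ would be strictly monotone. Since $\delta(v_i,v_j)=\max_{i\le h<j}\delta_h$, one of the two triples associated with an edge $ij$ of $G$ would record $\chi(\delta_i,\delta_j)$. This would give a monochromatic $G$. Hence $r_<(H;4)>2^L$.
\end{itemize}

\end{document}
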